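\documentclass[preprint,showpacs,amsfonts]{revtex4}
\usepackage{amsmath,amssymb}

\def\ra{\rangle}
\def\la{\langle}
\def\tr{{\rm tr}}
\def\cC{{\mathcal C}}

\begin{document}

\title{Monogamy of multiqubit pure states in terms of relative entropy of entanglement and its regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized W states of three qubits have been reported to be monogamous for the relative entropy of entanglement. We give a counterexample, and we prove that regularization restores monogamy for every pure state of any number of qubits. Two of the parties may even have arbitrary finite dimension. For qubits, the residual entanglement is bounded below by a function of the residual tangle. Without regularization, the monogamy inequality between a qubit $A$ and $n$ other qubits in a pure state is violated by at most $\det\rho_A\ln n$, and generalized W states show that the coefficient $\ln n$ is optimal.

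\noindent{\it Keywords}: relative entropy of entanglement, regularization, monogamy, generalized W states
\end{abstract}

\pacs{03.67.Mn, 03.65.Ud}

\maketitle

Entanglement is a basic resource of quantum information processing, and several inequivalent measures are used to quantify it. The entanglement of formation (EoF) $E_f$ is the least average entropy of entanglement over the pure-state decompositions of a state. The distillable entanglement is the rate at which Bell pairs can be obtained from it. The relative entropy of entanglement (REE) lies between the two \cite{vedral}.

The REE and its regularization are
\begin{equation}\label{def}
E_r(\rho)=\min_{\sigma\in{\mathcal D}}S(\rho\|\sigma),\qquad
E_r^\infty(\rho)=\lim_{m\to\infty}\frac1mE_r(\rho^{\otimes m}),
\end{equation}
where $S(\rho\|\sigma)=\tr\rho(\ln\rho-\ln\sigma)$ and $\mathcal D$ is the set of separable states. All dimensions in this paper are finite, entropies are in nats, and $h(x)=-x\ln x-(1-x)\ln(1-x)$. One has $E_r^\infty\le E_r\le E_f$. These three measures are convex and equal $S(\rho_A)$ on pure states \cite{vedral,donald}. The regularized REE is still an upper bound on the distillable entanglement, and it can be strictly smaller than the REE already for two qubits \cite{pirandola}.

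A second basic feature of entanglement is that it cannot be shared freely. For a pure state of qubits $A,B_1,\dots,B_n$, the concurrence $\cC$ obeys
\begin{equation}\label{ckw}
\sum_{i=1}^n\cC^2(\rho_{AB_i})\le\tau,\qquad \tau=4\det\rho_A .
\end{equation}
This is due to Coffman, Kundu and Wootters (CKW) for $n=2$ \cite{ckw} and to Osborne and Verstraete in general \cite{osborne}. The squashed entanglement is monogamous in all dimensions \cite{koashi}. The EoF is not monogamous even for three qubits, although its powers with exponent at least $\sqrt2$ are monogamous for qubits \cite{bai,zhu}. Lancien {\it et al.} showed that neither $E_r$ nor $E_r^\infty$ satisfies a nontrivial monogamy relation valid for all states in all dimensions \cite{lancien}. Their examples have large local dimensions and do not decide the case of qubits. There the question is the sign of
\begin{equation}\label{delta}
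\delta=S(\rho_A)-\sum_{i=1}^nE_r(\rho_{AB_i}),\qquad
\delta^\infty=S(\rho_A)-\sum_{i=1}^nE_r^\infty(\rho_{AB_i})
\end{equation}
for pure states of $AB_1\cdots B_n$.

Genuinely entangled pure states of three qubits fall into the Greenberger-Horne-Zeilinger (GHZ) class and the W class \cite{dur}. Both classes contain states with entangled two-qubit marginals. Wang, Gao and Wang \cite{wgw} considered the generalized W states
\begin{equation}\label{w}
|\psi_W\ra=\alpha|001\ra+\beta|010\ra+\gamma|100\ra .
\end{equation}
They concluded from a formula for the REE of the marginals and a plot that $\delta\ge0$ for all these states, and they left general three-qubit states open. In this paper we show that $\delta$ is negative for some states (\ref{w}), and we find its optimal lower bound of the form $-{\rm const}\cdot\det\rho_A$ for every $n$. Our main result, Theorem 3, is that $\delta^\infty\ge0$ for all multiqubit pure states, and more generally whenever all but two of the parties are qubits.

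Up to local phases, each two-qubit marginal of (\ref{w}) has the form
\begin{equation}\label{partial}
\rho=\left(
\begin{array}{cccc}
a&0&0&0\\
0&b&\sqrt{bc}&0\\
0&\sqrt{bc}&c&0\\
0&0&0&0
\end{array}\right),\qquad a+b+c=1,
\end{equation}
in the basis $|00\ra,|01\ra,|10\ra,|11\ra$. We begin with two-sided bounds on its REE. The lower bound uses the tangent-plane argument familiar from \cite{vedral,friedland}.

{\bf Theorem 1}\quad Let $\rho$ be the state (\ref{partial}) with $a,b,c>0$ and $b\ne c$. Then
\begin{equation}\label{two}
(b+c)\,h\Big(\frac b{b+c}\Big)+a\ln(1-\kappa^2)\le E_r(\rho)\le(b+c)\,h\Big(\frac b{b+c}\Big),
\end{equation}
where $\kappa=\sqrt{bc}\,(\ln c-\ln b)/(c-b)$.

{\bf Proof.}\quad The nonzero eigenvalues of $\rho$ are $a$ and $b+c$. The separable state ${\rm diag}(a,b,c,0)$ therefore gives the upper bound.

The geometric mean of $b$ and $c$ is smaller than their logarithmic mean, so $0<\kappa<1$. Consider the positive definite matrix
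$$\sigma_0={\rm diag}(s_1,s_2,s_3,s_4)={\rm diag}\Big(\frac a{1-\kappa^2},\,b,\,c,\,1\Big).$$
The function $\sigma\mapsto\tr\rho\ln\sigma$ is concave. Its gradient $\Xi$ at $\sigma_0$ has entries $\rho_{jk}(\ln s_j-\ln s_k)/(s_j-s_k)$, read as $\rho_{jk}/s_j$ when $s_j=s_k$. Thus
$$\Xi=(1-\kappa^2)|00\ra\la00|+|01\ra\la01|+|10\ra\la10|+\kappa\big(|01\ra\la10|+|10\ra\la01|\big),$$
and $\tr\,\Xi\sigma_0=1$. For unit vectors $|x\ra=x_0|0\ra+x_1|1\ra$ and $|y\ra=y_0|0\ra+y_1|1\ra$,
\begin{eqnarray*}
1-\la xy|\Xi|xy\ra&=&\kappa^2|x_0y_0|^2+|x_1y_1|^2-2\kappa\,{\rm Re}(x_0^*y_1^*x_1y_0)\\
&\ge&(\kappa|x_0y_0|-|x_1y_1|)^2\ \ge\ 0 .
\end{eqnarray*}
Hence $\tr\,\Xi\sigma\le1$ for every $\sigma\in\mathcal D$, and concavity gives
$$\tr\rho\ln\sigma\le\tr\rho\ln\sigma_0+\tr\,\Xi(\sigma-\sigma_0)\le\tr\rho\ln\sigma_0 .$$
So $E_r(\rho)\ge\tr\rho(\ln\rho-\ln\sigma_0)$, which is the left side of (\ref{two}). $\hfill\Box$

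{\bf Example}\quad Take the generalized W state
\begin{equation}\label{counter}
\frac1{\sqrt{66}}\big(|001\ra+|010\ra+8|100\ra\big),
\end{equation}
with $A$ the first qubit. Both marginals containing $A$ have $a=b=1/66$ and $c=64/66$, while $S(\rho_A)=h(2/66)$. Theorem 1 gives
$$-66\,\delta\ge2\ln[2(1-\kappa^2)]-64\ln\frac{64}{65}-66\ln\frac{66}{65}\ge2\ln[2(1-\kappa^2)]-\frac2{65},$$
where the second step uses $\ln x\le x-1$. Here $\kappa=\frac{16}{21}\ln2<\frac8{15}$, so $2(1-\kappa^2)>\frac75>e^{1/3}$. Therefore $-66\,\delta>\frac23-\frac2{65}$ and $\delta<-0.009$. The state (\ref{counter}) is not monogamous for the REE.

{\bf Remark}\quad This contradicts the conclusion of \cite{wgw}. The formula for $E_r$ given there is derived with the inequality $\la\psi|\ln\sigma|\psi\ra\le\ln\la\psi|\sigma|\psi\ra$, where $|\psi\ra\propto\sqrt b\,|01\ra+\sqrt c\,|10\ra$. Equality requires $|\psi\ra$ to be an eigenvector of $\sigma$, so in general the formula is only a lower bound and cannot establish monogamy. For instance, when $c>b$ and $a\to0$ it tends to $-\ln c$, whereas the REE of the limiting pure state is $h(c)$.

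Next we bound the regularized REE of an arbitrary state of a qubit and a second system. Two known ideas enter the proof. One is the separability of positive block Toeplitz matrices \cite{gurvits}. The other is the averaging of rotated extensions over many copies, as in the regularized Uhlmann theorem of Mazzola, Sutter and Renner \cite{mazzola}. We prove the forms that we need.

{\bf Theorem 2}\quad Let $\rho$ be a state of a qubit $Q$ and a system $R$ of any dimension. For any orthonormal basis $\{|0\ra,|1\ra\}$ of $Q$, write $\la z|\rho|z\ra=p_z\rho_R^z$ with $\rho_R^z$ a state of $R$. Then
\begin{equation}\label{holevo}
E_r^\infty(\rho)\le\chi,\qquad\chi=S(\rho_R)-\sum_{z=0,1}p_zS(\rho_R^z).
\end{equation}

{\bf Proof.}\quad Let $\Delta$ be the dephasing of $Q$ in the given basis, and put
$$\omega=\Delta(\rho),\qquad\eta=\big(p_0|0\ra\la0|+p_1|1\ra\la1|\big)\otimes\rho_R .$$
Then ${\rm supp}\,\rho\subseteq{\rm supp}\,\omega\subseteq{\rm supp}\,\eta$ and $S(\omega\|\eta)=\chi$.

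We first show that every $X\ge0$ with $\Delta(X)\le\eta$ is dominated by a separable state. The operator $\sigma=X+\eta-\Delta(X)$ satisfies $\sigma\ge X$ and has diagonal blocks $p_0\rho_R$ and $p_1\rho_R$. Since it is positive, its off-diagonal block is
$$\la0|\sigma|1\ra=\sqrt{p_0p_1}\,\rho_R^{1/2}V\rho_R^{1/2}$$
for a contraction $V$. By the singular value decomposition, $V$ is the average of two unitaries. It therefore suffices to prove separability when $V=\sum_je^{i\theta_j}|j\ra\la j|$ is unitary. In that case
$$\sigma=\sum_j|u_j\ra\la u_j|\otimes\rho_R^{1/2}|j\ra\la j|\rho_R^{1/2},\qquad|u_j\ra=\sqrt{p_0}\,|0\ra+e^{-i\theta_j}\sqrt{p_1}\,|1\ra,$$
which is a separable state.

Now let $\omega=\sum_\lambda\lambda P_\lambda$ and $\eta=\sum_\mu\mu\Pi_\mu$ be the spectral decompositions, with the sums over distinct positive eigenvalues. For real $t$ define
$$K_t=\eta^{1/2+it}\omega^{-1/2-it}=\sum_{\lambda,\mu}(\mu/\lambda)^{1/2+it}\,\Pi_\mu P_\lambda ,$$
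with powers taken on the supports. The operators $P_\lambda$, $\Pi_\mu$ and $K_t$ are block diagonal in the basis of $Q$. Hence
$$\Delta(K_t\rho K_t^\dagger)=K_t\omega K_t^\dagger=\eta^{1/2+it}\Big(\sum_\lambda P_\lambda\Big)\eta^{1/2-it}\le\eta .$$
So $K_t\rho K_t^\dagger$ is dominated by a separable state. Taking tensor powers, $(K_t\rho K_t^\dagger)^{\otimes m}$ is dominated by a state that is separable across $Q^m:R^m$.

Let $|\phi\ra$ be a purification of $\rho$ on $QRF$, and set $|\phi_{\lambda\mu}\ra=\Pi_\mu P_\lambda|\phi\ra$. These vectors sum to $|\phi\ra$ by the inclusions of supports. They are also orthogonal. Indeed, $\rho$ may be replaced by $\omega$ in a trace against a block diagonal operator, so
$$\la\phi_{\lambda'\mu'}|\phi_{\lambda\mu}\ra=\delta_{\mu\mu'}\tr(\omega P_{\lambda'}\Pi_\mu P_\lambda)=\delta_{\mu\mu'}\delta_{\lambda\lambda'}\,\lambda\,\tr(\Pi_\mu P_\lambda).$$
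Their squared norms form a probability distribution on the pairs $(\lambda,\mu)$, which is the Nussbaum-Szko{\l}a distribution of $\omega$ and $\eta$ \cite{nussbaum}. Under it, $L=\ln(\lambda/\mu)$ has mean $S(\omega\|\eta)=\chi$.

Expand $|\phi\ra^{\otimes m}$ in tensor products of the $|\phi_{\lambda\mu}\ra$, and group the terms by the value $\ell$ of $L_1+\dots+L_m$. This gives orthogonal vectors $|\Phi_\ell\ra$ with
$$|\phi\ra^{\otimes m}=\sum_\ell|\Phi_\ell\ra,\qquad(K_t|\phi\ra)^{\otimes m}=\sum_\ell e^{-(1/2+it)\ell}|\Phi_\ell\ra .$$
The numbers $\pi_\ell=\la\Phi_\ell|\Phi_\ell\ra$ are the distribution of a sum of $m$ independent copies of $L$, so $\sum_\ell\pi_\ell\ell=m\chi$. If there are $N$ pairs $(\lambda,\mu)$, then $\ell$ takes at most $(m+1)^N$ values.

Average $(K_t|\phi\ra\la\phi|K_t^\dagger)^{\otimes m}$ over $t\in[0,T]$ and let $T\to\infty$. The cross terms vanish, and the limit is
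$$\Sigma=\sum_\ell e^{-\ell}|\Phi_\ell\ra\la\Phi_\ell| .$$
The positive operators dominated by a separable state form a compact convex set. Therefore $\tr_{F^m}\Sigma\le\sigma_m$ for some separable state $\sigma_m$. The logarithm is operator monotone, and the relative entropy does not increase under a partial trace. Thus
\begin{eqnarray*}
E_r(\rho^{\otimes m})&\le&S(\rho^{\otimes m}\|\sigma_m)\ \le\ S(\rho^{\otimes m}\|\tr_{F^m}\Sigma)\ \le\ S\big(|\phi\ra\la\phi|^{\otimes m}\big\|\Sigma\big)\\
&=&-\sum_\ell\pi_\ell\ln(e^{-\ell}\pi_\ell)\ \le\ m\chi+N\ln(m+1).
\end{eqnarray*}
Dividing by $m$ and letting $m\to\infty$ proves (\ref{holevo}). $\hfill\Box$

{\bf Example}\quad For the state (\ref{partial}) and the computational basis, Theorem 2 reads
$$E_r^\infty(\rho)\le h(b)+h(c)+a\ln a+b\ln b+c\ln c .$$
For $b=c$ the right side is the value of the REE found by Vedral and Plenio \cite{vedral}. The states (\ref{partial}) are those produced by amplitude damping, and their regularized REE has recently been evaluated by Pirandola \cite{pirandola}. For $a=b=1/6$ and $c=2/3$, the right side is $h(1/6)-\frac13\ln2$, in agreement with his value. Thus this special case of Theorem 2 is not new. What we need below is that (\ref{holevo}) holds for every state and every basis.

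We now turn to the monogamy relations. We write $E_f(A{:}X)$ for the EoF of $\rho_{AX}$ across the cut between $A$ and $X$.

{\bf Theorem 3}\quad Suppose that all but at most two of the systems $A,B_1,\dots,B_n$ are qubits. Then every state of $AB_1\cdots B_n$ satisfies
\begin{equation}\label{main}
\sum_{i=1}^nE_r^\infty(\rho_{AB_i})\le E_f(A{:}B_1\cdots B_n).
\end{equation}
For a pure state the right side is $S(\rho_A)$, the regularized REE between $A$ and $B_1\cdots B_n$, so $\delta^\infty\ge0$.

{\bf Proof.}\quad We prove two inequalities for tripartite states:
\begin{eqnarray}
E_r^\infty(\rho_{AB})+E_f(A{:}F)&\le&E_f(A{:}BF)\qquad\mbox{if $B$ is a qubit},\label{peel}\\
E_r^\infty(\rho_{AB})+E_r(\rho_{AF})&\le&E_f(A{:}BF)\qquad\mbox{if $A$ is a qubit}.\label{last}
\end{eqnarray}
In each of them the other two systems are arbitrary. The left sides are convex in $\rho_{ABF}$. By passing to a decomposition that attains $E_f(A{:}BF)$, we may assume that $\rho_{ABF}$ is pure. The right sides are then $S(\rho_A)$.

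For (\ref{peel}), measure $B$ in any orthonormal basis. As in the Koashi-Winter relation \cite{koashi}, this decomposes $\rho_{AF}$ into pure states, so
$$E_f(A{:}F)\le\sum_zp_zS(\rho_A^z).$$
Theorem 2 with $Q=B$ and $R=A$ gives $E_r^\infty(\rho_{AB})\le S(\rho_A)-\sum_zp_zS(\rho_A^z)$. The sum of the two bounds is (\ref{peel}).

For (\ref{last}), measure $A$ in an eigenbasis of $\rho_A$, so that $h(p_0)=S(\rho_A)$. Theorem 2 with $Q=A$ and $R=B$ gives
$$E_r^\infty(\rho_{AB})\le S(\rho_B)-\sum_zp_zS(\rho_B^z).$$
The dephased state $\Delta(\rho_{AF})$ is separable, and hence
$$E_r(\rho_{AF})\le S\big(\rho_{AF}\|\Delta(\rho_{AF})\big)=h(p_0)+\sum_zp_zS(\rho_F^z)-S(\rho_{AF}).$$
The global state is pure, so $S(\rho_{AF})=S(\rho_B)$. The conditional states of $BF$ are also pure, so $S(\rho_F^z)=S(\rho_B^z)$. The sum of the two bounds is therefore $S(\rho_A)$, which proves (\ref{last}).

Finally, apply (\ref{peel}) repeatedly to remove from $E_f(A{:}B_1\cdots B_n)$ each $B_i$ that is a qubit. At most two partners remain. If none remains, we are done. If one remains, we use $E_r^\infty\le E_f$. If two remain, then $A$ is a qubit by hypothesis, and we use (\ref{last}) and $E_r^\infty\le E_r$. $\hfill\Box$

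{\bf Remark}\quad In particular, a tripartite pure state is monogamous for $E_r^\infty$ as soon as any one party is a qubit. For three qubits, (\ref{last}) shows that it is enough to regularize one of the two terms.

When all parties are qubits, the inequality $\delta^\infty\ge0$ can be strengthened. Put
$$g(x)=h\Big(\frac{1+\sqrt{1-x}}2\Big),\qquad0\le x\le1,$$
so that $S(\rho_A)=g(\tau)$. Differentiation gives
\begin{equation}\label{gprime}
g'(x)=\frac{{\rm artanh}\sqrt{1-x}}{2\sqrt{1-x}}=\frac12\sum_{k\ge0}\frac{(1-x)^k}{2k+1}.
\end{equation}
Hence $g$ is increasing and concave, and $g(0)=0$.

We recall the following results of Wootters for two qubits \cite{wootters}. Let $|\tilde x\ra=(\sigma_y\otimes\sigma_y)|x^*\ra$. The concurrence $\cC(\rho)$ is the minimum of $\sum_j|\la x_j|\tilde x_j\ra|$ over all decompositions $\rho=\sum_j|x_j\ra\la x_j|$. One has $E_f=g(\cC^2)$, and this is a convex function of $\cC$. A state of rank $r$ has a decomposition into $r$ vectors with
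\begin{equation}\label{woot}
\la x_j|\tilde x_k\ra=\lambda_j\delta_{jk},\qquad\lambda_1\ge\dots\ge\lambda_r\ge0,
\end{equation}
and then $\cC=\max\{0,\lambda_1-\lambda_2-\dots-\lambda_r\}$.

{\bf Theorem 4}\quad Every two-qubit state with concurrence $\cC$ and $\tau=4\det\rho_A$ satisfies
\begin{equation}\label{conc}
E_r^\infty(\rho_{AB})\le g(\tau)-g(\tau-\cC^2).
\end{equation}
Consequently, every pure state of qubits $A,B_1,\dots,B_n$ satisfies
\begin{equation}\label{residual}
\delta^\infty\ge g\Big(\tau-\sum_{i=1}^n\cC^2(\rho_{AB_i})\Big).
\end{equation}

{\bf Proof.}\quad Suppose first that $\rho_{AB}$ has rank at most two, and purify it with a qubit $F$. Take the decomposition (\ref{woot}) of $\rho_{AF}$, adding a zero vector if its rank is one. CKW showed \cite{ckw} that
$$\tau-\cC^2(\rho_{AB})-\cC^2(\rho_{AF})=4\lambda_1\lambda_2 .$$
Since $\cC(\rho_{AF})=\lambda_1-\lambda_2$, this says that $\tau-\cC^2=(\lambda_1+\lambda_2)^2$. The qubit $B$ purifies $\rho_{AF}$, so this two-term decomposition arises from measuring $B$ in some orthonormal basis. Its average concurrence is $\lambda_1+\lambda_2$. By convexity,
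$$\sum_zp_zS(\rho_A^z)\ge g\big((\lambda_1+\lambda_2)^2\big)=g(\tau-\cC^2).$$
Theorem 2 with $Q=B$ now gives (\ref{conc}).

Next let $\rho_{AB}$ have any rank $r$. If $\cC=0$, the state is separable and there is nothing to prove. Otherwise take the decomposition (\ref{woot}) of $\rho_{AB}$, and put $|y_1\ra=|x_1\ra$ and $|y_j\ra=i|x_j\ra$ for $j>1$. The matrix $\Lambda_{jk}=\la y_j|\tilde y_k\ra$ is real and diagonal, with $\tr\Lambda=\cC$. For a real positive semidefinite $r\times r$ matrix $M$, let $\rho(M)=\sum_{j,k}M_{jk}|y_j\ra\la y_k|$. Consider the convex set $\mathcal M$ of those $M$ for which
\begin{equation}\label{five}
\tr_B\,\rho(M)=\rho_A,\qquad\tr(M\Lambda)=\cC .
\end{equation}
It contains the identity matrix, which corresponds to $\rho_{AB}$. It is compact because the $|y_j\ra$ are linearly independent and $\tr\rho(M)=1$.

The conditions (\ref{five}) are five real linear equations. If $M\in\mathcal M$ has rank at least three, the real symmetric matrices supported on its range form a space of dimension at least six. Then $M$ can be perturbed in two opposite directions within $\mathcal M$, so it is not extreme. It follows that $\rho_{AB}$ is a mixture of states $\rho(M)$ of rank at most two with $M\in\mathcal M$.

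Each of these states has concurrence at most $\cC$. To see this, choose a real orthonormal basis $\{o_k\}$ in which the symmetric matrix $M^{1/2}\Lambda M^{1/2}$ has constant diagonal. Every diagonal entry is then $\cC/r$. With $v_k=M^{1/2}o_k$, the vectors $|\xi_k\ra=\sum_j(v_k)_j|y_j\ra$ decompose $\rho(M)$, and
$$\sum_k|\la\xi_k|\tilde\xi_k\ra|=\sum_k|v_k^T\Lambda v_k|=\cC .$$
All these states have the marginal $\rho_A$, and the right side of (\ref{conc}) increases with $\cC$. So (\ref{conc}) follows from the case of rank two and the convexity of $E_r^\infty$.

The function $x\mapsto g(\tau)-g(\tau-x)$ is convex on $[0,\tau]$ and vanishes at $0$, so it is superadditive. Summing (\ref{conc}) over the partners and using (\ref{ckw}), we obtain
$$\sum_iE_r^\infty(\rho_{AB_i})\le g(\tau)-g\Big(\tau-\sum_i\cC^2(\rho_{AB_i})\Big),$$
which is (\ref{residual}). $\hfill\Box$

{\bf Remark}\quad The bound (\ref{conc}) is attained for every pair $0\le\cC^2\le\tau\le1$. Take $\tau=4p(1-p)$ and
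$$\rho=(1-p)|00\ra\la00|+p|11\ra\la11|+\frac{\cC}2\big(|00\ra\la11|+|11\ra\la00|\big).$$
The right side of (\ref{conc}) is then $S(\rho_A)-S(\rho)$. This quantity is additive and is a lower bound on $E_r$ \cite{pvp}, so it is also a lower bound on $E_r^\infty$. For $n\ge2$, the bound (\ref{residual}) is attained by the generalized GHZ states.

It remains to determine how far monogamy can fail without regularization. We use the generalized W states of $n+1$ qubits,
\begin{equation}\label{wn}
\sqrt{1-q}\,|1\ra_A|0\cdots0\ra+\sqrt q\,|0\ra_A\sum_{i=1}^n\sqrt{w_i}\,|0\cdots1_i\cdots0\ra,
\end{equation}
where $w_i>0$ and $\sum_iw_i=1$.

{\bf Theorem 5}\quad Let $n\ge2$. Every pure state of qubits $A,B_1,\dots,B_n$ satisfies
\begin{equation}\label{defect}
\delta\ge-\det\rho_A\,\ln n .
\end{equation}
For the states (\ref{wn}) with fixed weights and $q\to0$,
\begin{equation}\label{asym}
\delta=q\sum_{i=1}^nw_i\ln w_i+O(q^2\ln^2q).
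\end{equation}
Thus monogamy fails for every choice of weights when $q$ is small, and $\ln n$ in (\ref{defect}) cannot be replaced by a smaller number.

{\bf Proof.}\quad From $E_r\le E_f$, the inequality (\ref{ckw}), and the concavity and monotonicity of $g$, we have
$$\sum_iE_r(\rho_{AB_i})\le\sum_ig\big(\cC^2(\rho_{AB_i})\big)\le n\,g(\tau/n).$$
By (\ref{gprime}),
$$-g''(x)=\frac12\sum_{k\ge1}\frac{k(1-x)^{k-1}}{2k+1}\le\frac1{4x}.$$
Integrating from $x/n$ to $x$ gives $g'(x/n)-g'(x)\le\frac14\ln n$. A second integration, from $0$ to $\tau$, gives $n\,g(\tau/n)-g(\tau)\le\frac\tau4\ln n$. This is (\ref{defect}).

For the state (\ref{wn}), $\rho_{AB_i}$ has the form (\ref{partial}) with $a=q(1-w_i)$, $b=qw_i$ and $c=1-q$. As $q\to0$ we have $\kappa^2=O(q\ln^2q)$ and
$$(b+c)\,h\Big(\frac b{b+c}\Big)=-b\ln b+b+O(q^2).$$
Theorem 1 therefore gives
$$E_r(\rho_{AB_i})=-qw_i\ln(qw_i)+qw_i+O(q^2\ln^2q).$$
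Subtracting the sum of these from $S(\rho_A)=-q\ln q+q+O(q^2)$ yields (\ref{asym}). For $w_i=1/n$ we have $\det\rho_A=q(1-q)$, so $\delta/\det\rho_A\to-\ln n$. $\hfill\Box$

{\bf Remark}\quad With many qubits the failure is more severe. In (\ref{wn}) take $w_i=1/n$ and $n=\lceil e^{1/(2q)}\rceil$, and let $q\to0$. Then $q\ln(c/b)\to\frac12$, $\kappa\to0$ and $na\kappa^2\to\frac14$. Theorem 1 gives
$$\sum_iE_r(\rho_{AB_i})\ge q\ln\frac cb+na\ln(1-\kappa^2)\longrightarrow\frac14,$$
although $S(\rho_A)\to0$. So no inequality $\sum_iE_r(\rho_{AB_i})\le{\rm const}\cdot S(\rho_A)$ holds uniformly in the number of qubits.

These results may be compared with those for the EoF. Its regularization, the entanglement cost, has recently been shown to equal the EoF whenever one side is a qubit \cite{adesso}. Regularization therefore does not remove the violations of monogamy by the EoF, whereas it removes all those by the REE on multiqubit pure states. The known relations for powers of the EoF \cite{bai,zhu} carry over to $E_r^\infty$ on pure states, but only with exponent at least $\sqrt2$. Theorem 3 has exponent one and implies these relations for $E_r^\infty$.

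In conclusion, the REE is not monogamous for generalized W states, and $\det\rho_A\ln n$ bounds its violation on multiqubit pure states with the optimal coefficient. The regularized REE is monogamous for every pure state in which at most two parties are larger than qubits. This covers both classes of genuinely entangled three-qubit states. Two questions are not settled here. For mixed states, we do not know whether the EoF on the right side of (\ref{main}) can be replaced by the regularized REE. For pure states, we do not know whether the restriction on the dimensions in Theorem 3 can be removed.

\end{document}
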